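\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Integrable perturbations and uniqueness of the limit]{Integrable perturbations and uniqueness of the limit for a semilinear heat equation on $\mathbb R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of
$$u_t=\Delta u+f(u)+h(x,t),\quad (x,t)\in\RR^N\times(0,\infty),$$
where $f\in C^1(\RR)$ and $f(0)=0>f'(0)$. We prove that if $h$ is bounded and integrable in time, then every localized solution converges to a single steady state. No nondegeneracy is assumed, and no slower decay of $h$ suffices. When $f'$ is H\"older continuous at $0$ we also find the optimal weight in space. For a class of nonlinearities containing $s^p-s$, the localization need not be assumed uniform in time.
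\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the behavior as $t\to\infty$ of solutions of
\begin{equation}\label{eq}
u_t=\Delta u+f(u)+h(x,t),\quad (x,t)\in\RR^N\times(0,\infty),
\end{equation}
where $N\ge1$ and $h\in L^\infty(\RR^N\times(0,\infty))$. A \emph{solution} of \eqref{eq} will always be a bounded nonnegative function satisfying the equation in the sense of distributions. By parabolic regularity, $u$ and $\nabla u$ are then bounded and uniformly H\"older continuous for $t\ge1$. We ask whether $u(\cdot,t)$ tends to one solution of
\begin{equation}\label{stat}
\Delta w+f(w)=0,\quad w\ge0\ \mbox{ in }\RR^N,\qquad w(x)\to0\ \mbox{ as }|x|\to\infty.
\end{equation}
The nonzero solutions of \eqref{stat} are called ground states. They are never isolated, because the problem is invariant under translations.

For $h=0$, power-type nonlinearities and compactly supported data, convergence is due to Feireisl and Petzeltov\'a \cite{fp} and to Cort\'azar, del Pino and Elgueta \cite{cdpe}. Busca, Jendoubi and Pol\'a\v cik \cite{bjp} treated any $f\in C^1$ with $f(0)=0>f'(0)$, for exponentially decaying data and solutions satisfying
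\begin{equation}\label{UD}
\lim_{|x|\to\infty}\sup_{t>0}u(x,t)=0.
\end{equation}
Recently Restrepo \cite{res} allowed general $H^1$ data, still with $h=0$, for a class of nonlinearities whose ground state is unique up to translations and nondegenerate.

For $h\ne0$, Chill and Jendoubi \cite{cj} obtained convergence for a restricted class of $f$ and $h$. The two results closest to ours both assume \eqref{UD} and $f(0)=0>f'(0)$. F\"oldes and Pol\'a\v cik \cite{fpol} need nothing more of $f\in C^1$, but require $h$ to decay exponentially in a H\"older norm. Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh} require all ground states to be nondegenerate. Among their conditions on $h$ are $\|h(\cdot,t)\|_\infty\to0$ and $\|h(\cdot,t)\|_{L^2}\le\hat h(t)$, with $\hat h$ decreasing and
\begin{equation}\label{old}
\int_1^\infty\Bigl(\int_t^\infty\hat h^2(s)\,ds\Bigr)^{1/2}dt<\infty.
\end{equation}
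For $\hat h=t^{-a}$ this means $a>3/2$. An example of F\"oldes \cite{fol} excludes $a=1$, and the optimal condition is left open in \cite{cgh}.

We show that integrability in time is the optimal condition, and that it suffices without nondegeneracy. Set $\|g\|_{\ul}=\sup_y\int_{B_1(y)}|g|\,dx$. This norm is dominated by every $L^p$ norm, $1\le p\le\infty$. Our assumptions are
\begin{enumerate}
\item[(f1)] $f\in C^1(\RR)$, $f(0)=0$ and $f'(0)=-\mu^2$ with $\mu>0$,
\item[(h1)] $\displaystyle\int_0^\infty\|h(\cdot,t)\|_{\ul}\,dt<\infty$.
\end{enumerate}
A number $\delta>0$ is called \emph{admissible} if $f<0$ on $(0,\delta]$.

\begin{maintheorem}
Assume (f1) and (h1). Let $u$ be a solution of \eqref{eq} such that, for some admissible $\delta$,
\begin{equation}\label{loc}
\limsup_{t\to\infty}\,\bigl|\{x: u(x,t)>\delta\}\bigr|<\infty.
\end{equation}
Then $u(\cdot,t)$ converges uniformly, as $t\to\infty$, to a solution $w$ of \eqref{stat}. If moreover $u(\cdot,t)\in L^2$ for large $t$ and $\|h(\cdot,t)\|_{L^2}\to0$, then $u(\cdot,t)\to w$ in $H^1$.
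\end{maintheorem}

Condition \eqref{loc} is necessary for the conclusion. It is weaker than \eqref{UD}, since a priori it allows $u$ to drift away or to split into several bumps. A decreasing $\hat h$ satisfies $\hat h(t+1)\le(\int_t^\infty\hat h^2)^{1/2}$, so \eqref{old} implies (h1). Thus the theorem contains the convergence theorems for \eqref{eq} of both \cite{cgh} and \cite{fpol}. It covers the rates $t^{-a}$ and $t^{-1}(\log t)^{-a}$ for all $a>1$.

Under \eqref{UD} much less is needed of $h$ at large distances. Set
$$\rho_*(x)=(1+|x|)^{-(N-1)/2}e^{-\mu|x|},$$
and consider the conditions
\begin{enumerate}
\item[(f2)] $|f'(s)-f'(0)|\le C_0s^\alpha$ for small $s>0$, with $C_0>0$ and $\alpha\in(0,1]$,
\item[(h2)] $\|h(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{enumerate}

\begin{theorem}\label{weight}
Assume (f1), (h2) and
\begin{equation}\label{hw}
\int_0^\infty\!\!\int_{\RR^N}|h(x,t)|\,\rho(x)\,dx\,dt<\infty,
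\end{equation}
where either (i) $\rho=e^{-\nu|x|}$ with $0<\nu<\mu$, or (ii) $\rho=\rho_*$ and (f2) holds. Then every solution of \eqref{eq} satisfying \eqref{UD} converges uniformly to a solution of \eqref{stat}.
\end{theorem}

Both the decay in time and the weight $\rho_*$ are optimal. Part (a) below is an adaptation of F\"oldes' example.

\begin{theorem}\label{sharp}
Assume (f1) and that a ground state exists. In each of the following cases there is an $h$ satisfying (h2) and the stated bound, for which \eqref{eq} has a nonconvergent solution satisfying \eqref{UD}.
\begin{enumerate}
\item[(a)] $\|h(\cdot,t)\|_{L^p}\le\hat h(t)$ for all $p\in[1,\infty]$, where $\hat h\ge0$ is any given bounded function with $\int_0^\infty\hat h=\infty$.
\item[(b)] \eqref{hw}, where (f2) holds and $\rho\ge0$ is any given bounded function with $\rho/\rho_*\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

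Finally, we describe what happens without \eqref{loc}. Let $F(s)=\int_0^sf$ and $\theta=\inf\{s>0:F(s)\ge0\}\in(0,\infty]$, and suppose that
\begin{enumerate}
\item[(f3)] $\theta=\infty$ or $f(\theta)>0$.
\end{enumerate}

\begin{theorem}\label{dich}
Assume (f1), (f3) and (h1). Let $u$ be a solution of \eqref{eq} such that $u(x,t)\to0$ as $|x|\to\infty$ for each fixed $t$. Then either $u$ converges uniformly to a solution of \eqref{stat}, or $f$ has a zero $\gamma>\theta$ such that
\begin{equation}\label{inv}
\liminf_{t\to\infty}\min_{|x|\le R}u(x,t)\ge\gamma\quad\mbox{for every }R>0.
\end{equation}
\end{theorem}

If $F<0$ at every positive zero of $f$, then (f3) holds and no such $\gamma$ exists. Hence for these $f$, for instance $f(s)=s^p-s$ with $p>1$, hypothesis \eqref{UD} can be deleted from the theorem of \cite{cgh}. For bistable $f$, \eqref{inv} does occur \cite{aw}. We do not treat the balanced case $f(\theta)=0$ without \eqref{loc}.

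The main step of the proof is an iteration in which an error is halved at the cost of a translation proportional to it. Iterations of this kind appear in \cite{kmps,cdpe,cgh}, where the error is the distance to a steady state. Here it is the amount by which $u$ exceeds its own reflection on one side of a hyperplane, and it is the hyperplane that is translated. This error does not see the unstable or degenerate directions of a ground state, which are radial. We obtain in this way a quantitative form of the parabolic moving plane method of \cite{pol,fol}, which confines $u$ and fixes its center. A continuum of radial limits is then excluded by its normal hyperbolicity, as in \cite{bjp,fpol}. For this last step we use a three-interval inequality in the spirit of \cite{sim}, which tolerates summable errors.

Section 2 derives the Main Theorem from a Key Lemma, whose proof occupies Section 3. Theorems \ref{weight} and \ref{sharp} are proved in Section 4, and Theorem \ref{dich} in Section 5. Three auxiliary propositions are left to the appendix.

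\section{Proof of the Main Theorem}

Let $0\le u\le M$. We may take $\delta\le M$. Changing $f$ outside $[0,M+1]$, we assume from now on that $f'$ is uniformly continuous, $|f'|\le L$, and $f'=f'(0)$ on $(-\infty,0]$. We fix $\kappa>0$ and $\delta_0\in(0,\delta)$ with
$$f'\le-\kappa\quad\mbox{on }(-\infty,2\delta_0].$$
We write $u(t)=u(\cdot,t)$ and $J(v)=\int_{\RR^N}(\frac12|\nabla v|^2-F(v))\,dx$.

We use the symmetry theorem of \cite{gnn,ln}, which is elementary for $N=1$: under (f1), each ground state is radial about a point, its center, and $w'(r)<0$ for $r>0$. Uniqueness for the radial equation gives $f(\max w)\ne0$. Hence $w''(0)<0$ and $\max w>2\delta_0$. By the maximum principle and elliptic estimates, $w$, $\nabla w$ and $D^2w$ decay exponentially.

By Proposition \ref{red}, we can change $u$ by a function tending uniformly to $0$, change $h$ accordingly, and slightly increase $\delta$, so that \eqref{loc} is preserved and the following holds for large $t$. The functions $m(t)=\int u(t)\,dx$ and $E(t)=J(u(t))$ are finite and locally absolutely continuous, and
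\begin{gather}
|h(x,t)|\le\min\{\eps(t),2Lu(x,t)\},\quad \eps>0,\quad \eps(t)\to0,\quad \int^\infty\eps\,dt<\infty,\label{r1}\\
m'\le-\kappa_1m+C\,|\{u(t)>\delta\}|\quad\mbox{for some }\kappa_1>0,\label{r2}\\
E'\le-\tfrac12\|u_t\|_{L^2}^2+L\eps m.\label{r3}
\end{gather}
Being integrable and Lipschitz, $u(t)$ belongs to the space $C_0(\RR^N)$ of continuous functions vanishing at infinity. We work with this $u$ in Sections 2 and 3.

\begin{lemma}\label{quasi}
Let $t_n\to\infty$ and $x_n\in\RR^N$. Along a subsequence, $u(\cdot+x_n,\cdot+t_n)$ converges locally uniformly in $\RR^N\times\RR$, together with its spatial gradient, to a time independent solution of \eqref{stat}. There are $R_0,c_0>0$ such that the radial profile of any ground state obtained in this way satisfies
\begin{equation}\label{unif}
w(r)\le\delta_0/2\ \mbox{ for }r\ge R_0,\qquad -w'(r)\ge c_0r\ \mbox{ for }r\le R_0.
\end{equation}
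\end{lemma}

\begin{proof}
By \eqref{loc} and \eqref{r2}, $m$ is bounded by some $\bar m$. Since $E\ge-Cm$, \eqref{r3} gives $\int^\infty\|u_t\|_{L^2}^2dt<\infty$. Thus the limits provided by parabolic estimates are steady states with $0\le w\le M$ and $\int w\le\bar m$, and so they solve \eqref{stat}. The first bound in \eqref{unif} follows from $w(r)|B_r|\le\bar m$. The ground states centered at $0$ with $w\le M$ and $\int w\le\bar m$ form a compact subset of $C^2_{\rm loc}$. As $-w'(r)/r$ is positive and continuous in $(w,r)$ up to $r=0$, the second bound follows.
\end{proof}

Write $x=(x_1,x')$ and $\Sigma=\{x_1>0\}$, and define
$$q(\lambda,t)=\sup_{x\in\Sigma}\bigl(u(\lambda+x_1,x',t)-u(\lambda-x_1,x',t)\bigr)^+.$$
We call the pair $(\lambda,t)$ \emph{good} if $u(x,t)\le\delta_0$ whenever $x_1\ge\lambda+R_0$.

\begin{keylemma}
There exist $T>1$ and $\bar t,\bar\eta,\bar C>0$ with the following property. If $t^*\ge\bar t$, the pair $(\lambda,t^*)$ is good and $q(\lambda,t^*)\le\bar\eta$, then there is a number $\lambda_\infty$ such that
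$$\lambda\le\lambda_\infty\le\lambda+\bar C\Bigl(q(\lambda,t^*)+\int_{t^*}^\infty\eps\,dt\Bigr),$$
the pair $(\lambda_\infty,t)$ is good for all $t\ge t^*$, and $q(\lambda_\infty,t^*+kT)\to0$ as $k\to\infty$.
\end{keylemma}

Of course, the same statement holds with $e_1$ replaced by any unit vector.

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: compactness.} Since $u(\bar t)\in C_0(\RR^N)$, the Key Lemma applies with $t^*=\bar t$ and $\lambda$ large. Using it in the directions $\pm e_i$, we find that $u\le\delta_0$ outside a fixed ball for all large $t$. By Lemma \ref{quasi}, $u(x_n,t_n)\to0$ whenever $|x_n|\to\infty$ and $t_n\to\infty$. Hence every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{cpt}
\sup_{|t|\le K}\|u(t_n+t)-w\|_\infty\to0\quad\mbox{for all }K>0,
\end{equation}
where $w$ solves \eqref{stat}. The set $\omega(u)$ of these limits is compact and connected in $C_0(\RR^N)$. Ground states have height greater than $2\delta_0$. So either $\omega(u)=\{0\}$, and $u\to0$ uniformly, or $\omega(u)$ consists of ground states. We assume the latter in Steps 2 and 3.

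\emph{Step 2: the center.} Let $w,\tilde w\in\omega(u)$ have centers $\xi,\tilde\xi$, and let $u(t_n)\to w$. Then $(\xi_1,t_n)$ is good for large $n$, and $q(\xi_1,t_n)\to0$. The Key Lemma gives numbers $\lambda_\infty^n\to\xi_1$. For fixed $n$, \eqref{cpt} shows that $\tilde w$ is the limit of a subsequence of $\{u(t_n+kT)\}_k$. Therefore $\tilde w(\lambda^n_\infty+x_1,x')\le\tilde w(\lambda^n_\infty-x_1,x')$ in $\Sigma$, which means that $\tilde\xi_1\le\lambda_\infty^n$. Thus $\tilde\xi_1\le\xi_1$. Exchanging $w$ and $\tilde w$ and using the other coordinates, we get $\xi=\tilde\xi$. We take this common center as the origin.

\emph{Step 3: the profile.} A radial solution is determined by its value at $0$. Hence $w\mapsto w(0)$ is a homeomorphism of $\omega(u)$ onto an interval $I=[a_-,a_+]$. Denote its inverse by $a\mapsto w_a$. Suppose that $a_-<a_+$, fix $a_*\in(a_-,a_+)$, and set $w_*=w_{a_*}$,
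$$\cM=\{w_a(\cdot+\xi):a\in I,\ \xi\in\RR^N\},\qquad d(t)=\dist(u(t),\cM).$$
Distances are taken in the supremum norm. Note that $d(t)\to0$.

\smallskip
\noindent{\bf Claim.} There are $\tau,A_1,r_0>0$ such that, if $t$ is large and $|u(0,t)-a_*|\le r_0$, then
\begin{equation}\label{three}
d(t)\le\tfrac14\bigl(d(t-\tau)+d(t+\tau)\bigr)+A_1\int_{t-\tau}^{t+\tau}\eps\,ds.
\end{equation}

Let $\cL=\Delta+f'(w_*)$, acting in $C_0(\RR^N)$, and $[\phi]=\dist(\phi,\ker\cL)$. We first show that $\ker\cL$ is the tangent space to $\cM$ at $w_*$. The quotient $(w_{a'}-w_a)/(a'-a)$ is radial, equals $1$ at the origin and vanishes at infinity. It solves an equation $\Delta y+cy=0$, where $c\le-\kappa$ outside $B_{R_0}$ and $c\to f'(w_*)$ uniformly as $a,a'\to a_*$. It therefore converges locally uniformly to the radial solution $\psi$ of $\cL\psi=0$, $\psi(0)=1$. By the maximum principle it is bounded in modulus by $Ce^{-\sqrt\kappa|x|}$, so the convergence is uniform and $\psi\in\ker\cL$. Also, $\nabla w_a\to\nabla w_*$ uniformly. Hence, as $(a,\xi)$ and $(a',\xi')$ tend to $(a_*,0)$,
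\begin{equation}\label{tan}
w_{a'}(\cdot+\xi')-w_a(\cdot+\xi)=(a'-a)\psi+(\xi'-\xi)\cdot\nabla w_*+o(|a'-a|+|\xi'-\xi|)
\end{equation}
in $C_0(\RR^N)$. By Proposition \ref{spec}(i), the linear map on the right is an isomorphism of $\RR^{N+1}$ onto $\ker\cL$. Consequently, if $W_n\in\cM$, $W_n\to w_*$, $0<d_n\to0$ and $\phi_n$ is bounded in $C_0(\RR^N)$, then
\begin{equation}\label{dist}
\dist(W_n+d_n\phi_n,\cM)=d_n\bigl([\phi_n]+o(1)\bigr).
\end{equation}
Indeed, the parameters $(a,\xi)$ of points of $\cM$ tending to $w_*$ tend to $(a_*,0)$. So by \eqref{tan}, points of $\cM$ within $O(d_n)$ of $W_n$ lie within $o(d_n)$ of $W_n+\ker\cL$. The same holds with these two sets exchanged, because $a_*$ is interior to $I$.

Now take $\tau$ from Proposition \ref{spec}(ii). If the Claim is false, there are $t_n\to\infty$ with $u(0,t_n)\to a_*$ at which \eqref{three} fails for $A_1=n$. Then \eqref{cpt} holds with $w=w_*$. Put $d_n=d(t_n)>0$ and choose $W_n\in\cM$ with $\|u(t_n-\tau)-W_n\|_\infty\le4d_n$. The functions
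$$\phi_n(t)=\frac{u(t_n-\tau+t)-W_n}{d_n},\quad0\le t\le2\tau,$$
solve $\partial_t\phi_n=\Delta\phi_n+c_n\phi_n+h_n$, where $c_n\to f'(w_*)$ uniformly, $\int_0^{2\tau}\|h_n\|_\infty dt\le1/n$ and $\|\phi_n(0)\|_\infty\le4$. By Gronwall's inequality, $\phi_n(t)-e^{t\cL}\phi_n(0)\to0$ uniformly. From \eqref{dist} and Proposition \ref{spec}(ii) we obtain
$$1\le\frac{d(t_n-\tau)+d(t_n+\tau)}{8d_n}+o(1)\le\frac12+o(1).$$
This contradiction proves the Claim.

We may assume that $r_0<a_+-a_*$. Choose $t^*$ large with $|u(0,t^*)-a_*|\le r_0/2$, and put $s_k=t^*+k\tau$. By \eqref{cpt}, $a_+$ is a limit point of $u(0,s_k)$. Hence there is a first $K\ge1$ with $|u(0,s_K)-a_*|>r_0$. Adding \eqref{three} at $s_0,\dots,s_{K-1}$ gives
$$\sum_{k=0}^{K-1}d(s_k)\le\tfrac12\bigl(d(s_{-1})+d(s_K)\bigr)+4A_1\int_{t^*-\tau}^\infty\eps\,ds.$$
Comparing $u$ with the steady states in $\cM$, we also have
$$\|u(s_{k+1})-u(s_k)\|_\infty\le(1+e^{L\tau})\,d(s_k)+e^{L\tau}\int_{s_k}^{s_{k+1}}\eps\,ds.$$
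Therefore
$$\frac{r_0}2\le|u(0,s_K)-u(0,s_0)|\le C\Bigl(\sup_{t\ge t^*-\tau}d(t)+\int_{t^*-\tau}^\infty\eps\,ds\Bigr),$$
with $C$ independent of $t^*$. This is impossible for large $t^*$. Thus $a_-=a_+$, and $u$ converges uniformly.

\emph{Step 4: convergence in $H^1$.} We return to the original $u$ and $h$. The difference $y=u-w$ solves $y_t=\Delta y+cy+h$, where $|c|\le L$ and, for large $t$, $c\le-\kappa$ outside a fixed ball $B$. Hence
$$|y|_t\le\Delta|y|-\kappa|y|+(L+\kappa)\|y(t)\|_\infty\mathbf 1_B+|h|.$$
The last two terms tend to $0$ in $L^2$, and so $\|y(t)\|_{L^2}\to0$. Duhamel's formula on $[t-1,t]$ and the bound $\|\nabla e^{s\Delta}\|_{L^2\to L^2}\le s^{-1/2}$ then give $\|\nabla y(t)\|_{L^2}\to0$.
\end{proof}

\section{Proof of the Key Lemma}

We obtain the Key Lemma by iterating the following estimate.

\begin{lemma}[Main Lemma]\label{main}
There exist $T>1$ and $D,A,t_0,\eta_*>0$ with the following property. Let $t\ge t_0$ and $0<\eta\le\eta_*$, let $(\lambda,t)$ be good, and let $q(\lambda,t)\le\eta$. Then $(\lambda,s)$ is good for all $s\in[t,t+T]$, and
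\begin{equation}\label{half}
q(\lambda+D\eta,t+T)\le\frac\eta2+A\int_t^{t+T}\eps\,ds.
\end{equation}
\end{lemma}

We fix $T$ so that $e^{L-\kappa(T-1)}\le1/4$, and set
$$K=\frac{L+\kappa}{\kappa c_0},\qquad D=e^LK,\qquad A=2e^{LT}.$$
These choices come from a linear estimate, proved with a supersolution of the type introduced by Fife and McLeod \cite{fm}.

\begin{lemma}\label{lin}
Let $w$ be a ground state satisfying \eqref{unif} whose center $\xi$ lies on $\partial\Sigma$. Let $\Psi$ be the bounded solution of $\Psi_t=\Delta\Psi+f'(w)\Psi$ in $\Sigma$ with $\Psi=0$ on $\partial\Sigma$ and $\Psi(\cdot,0)=1$. Then $\Psi(\cdot,T)\le\frac14+D|\partial_1w|$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\operatorname{erf}(x_1/2)$. In $\Sigma$ we have $\Delta\phi\le0$ and $0\le\phi\le\min\{1,x_1\}$. Comparison with the heat equation gives $\Psi(\cdot,1)\le e^L\phi$. The function $Z=-\partial_1w$ is positive in $\Sigma$ and solves $\Delta Z+f'(w)Z=0$. Thus $\bar\Psi=e^{-\kappa t}\phi+K(1-e^{-\kappa t})Z$ satisfies
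$$\bar\Psi_t-\Delta\bar\Psi-f'(w)\bar\Psi\ge e^{-\kappa t}\bigl(\kappa KZ-(\kappa+f'(w))\phi\bigr).$$
The right side is nonnegative. For $|x-\xi|\ge R_0$ this is because $f'(w)\le-\kappa$, and for $|x-\xi|\le R_0$ it is because $Z\ge c_0x_1\ge c_0\phi$. Hence $\Psi(\cdot,T)\le e^L\bar\Psi(\cdot,T-1)\le\frac14+DZ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Suppose that one of the two conclusions fails along sequences $t_n\to\infty$, $\eta_n\to0$ and $\lambda_n$ satisfying the hypotheses. Set
$$u_n(x,t)=u(x+\lambda_ne_1+y_n,\,t+t_n).$$
For a suitable choice of $y_n\perp e_1$, there are points $x_n=s_ne_1$ with $s_n>0$ such that either
\begin{equation}\label{bad1}
s_n\ge R_0\quad\mbox{and}\quad\max_{0\le t\le T}u_n(x_n,t)>\delta_0,
\end{equation}
or
\begin{equation}\label{bad2}
Q_n:=u_n(D\eta_ne_1+x_n,T)-u_n(D\eta_ne_1-x_n,T)>\frac{\eta_n}2+A\int_{t_n}^{t_n+T}\eps\,ds.
\end{equation}
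By Lemma \ref{quasi}, we may assume that $u_n(\cdot+x_n,\cdot)$ converges to a solution of \eqref{stat}. If the limit is a ground state, then $s_n$ is bounded, because $u_n(x,0)\le\delta_0$ for $x_1\ge R_0$. So, along a subsequence, one of the following holds:
\begin{enumerate}
\item[(I)] $u_n(\cdot+x_n,\cdot)\to0$;
\item[(II)] $s_n\to s\ge0$, and $u_n$ converges to a ground state $w$ with some center $\xi$.
\end{enumerate}
In case (II), $q(\lambda_n,t_n)\to0$ implies $\xi_1\le0$. If also $s\ge R_0$, then $w(se_1)\le\delta_0/2$ by \eqref{unif}. Thus \eqref{bad1} is impossible for large $n$ in both cases, and \eqref{bad2} holds.

Put $V_n(x,t)=u_n(x_1,x',t)-u_n(-x_1,x',t)$ and
$$c_n=\int_0^1f'(u_n-\sigma V_n^+)\,d\sigma.$$
Note that $0\le V_n^+\le u_n$. By Kato's inequality,
$$\partial_tV_n^+\le\Delta V_n^++c_nV_n^++2\eps(t+t_n)\quad\mbox{in }\Sigma\times(0,T).$$
Moreover $V_n^+=0$ on $\partial\Sigma$ and $V_n^+(\cdot,0)\le\eta_n$ in $\Sigma$. Let $\Psi_n$ solve the problem of Lemma \ref{lin} with $c_n$ in place of $f'(w)$. By comparison,
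$$V_n(x_n,T)\le\eta_n\Psi_n(x_n,T)+A\int_{t_n}^{t_n+T}\eps\,ds.$$
The mean value theorem gives $Q_n=V_n(x_n,T)+D\eta_nb_n$, where
$$b_n=\partial_1u_n(\sigma_ne_1+x_n,T)-\partial_1u_n(\sigma_ne_1-x_n,T),\qquad0<\sigma_n<D\eta_n.$$
Therefore \eqref{bad2} implies
\begin{equation}\label{contra}
\tfrac12<\Psi_n(x_n,T)+Db_n.
\end{equation}

In case (I), $Q_n>0$ forces $u_n(D\eta_ne_1-x_n,T)\to0$. Since ground states are positive, Lemma \ref{quasi} shows that $u_n(\cdot-x_n,\cdot)\to0$ as well. Hence $b_n\to0$. Next, $\Psi_n$ lies below the solution of the same linear equation on all of $\RR^N$ with initial value $1$. The coefficients $c_n(\cdot+x_n,\cdot)$ are bounded and tend to $f'(0)$ locally uniformly. Thus $\limsup\Psi_n(x_n,T)\le e^{f'(0)T}\le1/4$, contradicting \eqref{contra}.

In case (II) with $\xi_1<0$, the quotient $Q_n/(2s_n)$ is the mean of $\partial_1u_n(\cdot,T)$ over a segment. It tends to $(w(se_1)-w(-se_1))/(2s)$ if $s>0$, and to $\partial_1w(0)$ if $s=0$. Both numbers are negative, which contradicts $Q_n>0$.

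In case (II) with $\xi_1=0$, we have $V_n\to0$, so $c_n\to f'(w)$ locally uniformly and $\Psi_n(x_n,T)\to\Psi(se_1,T)$. Also $b_n\to-2|\partial_1w(se_1)|$. By Lemma \ref{lin}, the right side of \eqref{contra} has a limit not exceeding $1/4$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Put $s_k=t^*+kT$, $\lambda_0=\lambda$, $\eta_0=q(\lambda,t^*)+\int_{t^*}^\infty\eps\,dt$, and
$$\lambda_{k+1}=\lambda_k+D\eta_k,\qquad\eta_{k+1}=\frac{\eta_k}2+A\int_{s_k}^{s_{k+1}}\eps\,dt.$$
Then $\sum_k\eta_k\le2(1+A)\eta_0$, which is at most $\eta_*$ if $\bar\eta$ is small and $\bar t\ge t_0$ is large. A good pair remains good when $\lambda$ increases. By Lemma \ref{main} and induction, $q(\lambda_k,s_k)\le\eta_k$ and $(\lambda_k,t)$ is good for $t\in[s_k,s_{k+1}]$. Since $q$ is Lipschitz in $\lambda$, uniformly in $t$, the assertions hold with $\lambda_\infty=\lim\lambda_k$ and $\bar C=2D(1+A)$.
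\end{proof}

\section{Proof of Theorems \ref{weight} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{weight}]
We replace $h$ by a feedback term supported in a ball. In case (ii), fix any $\nu\in(0,\mu)$. Let $\delta_1>0$ be small, so that $f'\le-\nu^2$ on $(-\infty,2\delta_1]$. Choose $R$ and $t_0$ such that $u\le\delta_1$ for $|x|\ge R$ and $\|h(t)\|_\infty\le\nu^2\delta_1$ for $t\ge t_0$. Let $v\ge0$ solve
$$v_t=\Delta v+f(v)+2L\mathbf 1_{B_R}(u-v),\qquad v(t_0)=(u(t_0)-\delta_1)^+.$$
Let $\zeta'=-\nu^2\zeta+\|h(t)\|_\infty$ with $\zeta(t_0)=\delta_1$. Then $0<\zeta\le\delta_1$ and $\zeta\to0$. The functions $u+\zeta$ and $u-\zeta$ are a supersolution and a subsolution of the equation for $v$. Hence $z=u-v$ satisfies $|z|\le\zeta$. In particular $v\le2\delta_1$ outside $B_R$, so $v$ satisfies \eqref{loc}. By the Main Theorem applied to $v$, it suffices to prove that
\begin{equation}\label{goal}
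\int_{t_0}^\infty\!\!\int_{B_R}|z|\,dx\,dt<\infty.
\end{equation}

We have $z_t=\Delta z+(c-2L\mathbf 1_{B_R})z+h$, where $c$ is a value of $f'$ between $u$ and $v$. We claim that there are a bounded function $Y\ge|z|$ and a radial function $a$, with $\inf a>0$, such that
\begin{equation}\label{Y}
Y_t\le\Delta Y-a(x)Y+2|h|.
\end{equation}
In case (i) we take $Y=|z|$ and $a=\nu^2$. In case (ii), comparison gives $v\le2\delta_1e^{-\nu(|x|-R)}$ outside $B_R$. Hence by (f2),
$$c-2L\mathbf 1_{B_R}\le-a(x)+C_0|z|^\alpha,\qquad a(x):=\mu^2-C_0(2\delta_1)^\alpha e^{-\alpha\nu(|x|-R)^+}.$$
Let $\Phi(s)=s+C_1s^{1+\alpha}$ with $C_1=4C_0/(\alpha\mu^2)$. We may assume $\delta_1$ so small that $a\ge\mu^2/2$ and $\Phi'\le2$ on $[0,\delta_1]$. By convexity, $Y=\Phi(|z|)$ satisfies
\begin{align*}
Y_t-\Delta Y&\le\Phi'(|z|)\bigl(-a|z|+C_0|z|^{1+\alpha}+|h|\bigr)\\
&\le-aY+(2C_0-a\alpha C_1)|z|^{1+\alpha}+2|h|,
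\end{align*}
which gives \eqref{Y}.

Let $P\in H^2$ be the positive radial solution of $-\Delta P+aP=\mathbf 1_{B_R}$. Then $P\le C\rho$. In case (i) this follows by comparison. In case (ii), $r^{(N-1)/2}P$ is, for $r>R$, a decaying solution of
\begin{equation}\label{ode}
y''=(\mu^2+k(r))y\quad\mbox{with}\quad\int^\infty|k|\,dr<\infty.
\end{equation}
By the classical asymptotics for such equations, $y\sim c\,e^{-\mu r}$ and $y'\sim-c\mu e^{-\mu r}$ with $c\ne0$. Testing \eqref{Y} with $P$ we get
$$\int_{t_0}^\infty\!\!\int_{B_R}Y\,dx\,dt\le\int Y(t_0)P\,dx+2\int_{t_0}^\infty\!\!\int|h|P\,dx\,dt<\infty,$$
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $w$ be a ground state centered at $0$.

(a) Take $u(x,t)=w(x+\xi(t)e_1)$ with $\xi(t)=\sin\bigl(c\log(1+\int_0^t\hat h)\bigr)$ and $c>0$ small. Then $h=\xi'\,\partial_1w(\cdot+\xi e_1)$ and $|\xi'|\le c\hat h/(1+\int_0^t\hat h)$, while $\xi$ has no limit.

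(b) By (f2), $r^{(N-1)/2}w$ solves an equation of the form \eqref{ode}. So $w$ and $|w'|$ are comparable to $\rho_*$ for $r\ge1$. Put $p(r)=r^{N-1}w'(r)^2$ and $I(r)=\int_0^rp$. For $R\ge1$, let $\chi$ be smooth and nonincreasing, equal to $1$ for $r\le R$ and to $0$ for $r\ge R+1$. Define
$$\Gamma=\sigma(|x|)\,\partial_1w,\qquad\sigma'=\chi I/p,\quad\sigma(0)=0.$$
The function $\sigma(|x|)$ is of class $C^{1,1}$ and is constant for $|x|\ge R+1$. Thus $|\Gamma|\le C_Rw$ and $\nabla\Gamma\in L^1\cap L^\infty$. A direct computation gives
$$\Delta\Gamma+f'(w)\Gamma=\frac{(p\sigma')'}p\,\partial_1w=\partial_1w-g_R,\qquad g_R=\Bigl(1-\chi-\frac{\chi'I}p\Bigr)\partial_1w.$$
Here $g_R$ is bounded and vanishes in $B_R$, and $\int|g_R|\,|\nabla w|\,dx\le C_NI(\infty)$ independently of $R$.

Fix $\Xi\in C_c^\infty(0,1)$ with $0\le\Xi\le\max\Xi=1$. For $0\le t\le\tau$ set $\xi(t)=\Xi(t/\tau)$ and
$$u(x,t)=(w+\xi'(t)\Gamma)(x+\xi(t)e_1).$$
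This solves \eqref{eq}, with $h(x,t)$ equal to the value at $x+\xi e_1$ of
$$\xi'g_R+(\xi')^2\partial_1\Gamma+\xi''\Gamma-\bigl(f(w+\xi'\Gamma)-f(w)-f'(w)\xi'\Gamma\bigr).$$
Let $\tau\to\infty$ with $R$ fixed. Then $\|h\|_\infty\to0$, eventually $|\xi'\Gamma|\le w/2$, and the last three terms tend to $0$ in $L^1(\RR^N\times(0,\tau))$. The first term contributes at most $C\sup_{|x|\ge R-1}\rho/\rho_*$ to $\iint|h|\rho$, with $C$ independent of $R$ and $\tau$.

For each $j$, choose $R_j$ and then $\tau_j$ so that $\|h\|_\infty+\int_0^{\tau_j}\!\int|h|\rho\le2^{-j}$ and $|\xi'\Gamma|\le w/2$. Each of these solutions starts and ends at $w$, and passes through $w(\cdot+e_1)$. Their concatenation is the required solution.
\end{proof}

\section{Proof of Theorem \ref{dich}}

Fix an admissible $\delta\le M$. By Proposition \ref{red} we may again assume \eqref{r1}--\eqref{r3}. The modification of $f$ in Section 2 is harmless, because (f3) will be used only when $\theta\le M$. Set $\bar\eps(t)=\sup_{s\ge t}\eps(s)$. The first lemma is a version of the principle that negative energy forces propagation; see \cite{aw,mz}.

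\begin{lemma}\label{neg}
Suppose that for some large $t_1$ there is $\varphi\in H^1$ with $0\le\varphi\le u(t_1)$ and $J(\varphi)+\bar\eps(t_1)\int\varphi<0$. Then \eqref{inv} holds for a zero $\gamma>\theta$ of $f$.
\end{lemma}

\begin{proof}
After a cut-off, $\varphi\in H_0^1(B)$ for some ball $B$. Let $f_1(s)=f(s)-\min\{\bar\eps(t_1),2Ls\}$ for $s\ge0$, and let $J_1$ be the corresponding energy. Then $J_1(\varphi)<0$. By \eqref{r1}, $u$ is a supersolution of $y_t=\Delta y+f_1(y)$ for $t\ge t_1$. The solution of this equation in $B$, with zero boundary values and $y(t_1)=\varphi$, lies between $0$ and $u$, and its energy decreases. Along a sequence $t_n\to\infty$ it converges in $C^1(\bar B)$ to a steady state $\psi$ with $J(\psi)\le J_1(\psi)<0$. Hence $a:=\max\psi>\theta$, and $f(a)\ge f_1(a)\ge0$.

A subsequence of $u(\cdot,t_n+\cdot)$ converges to a solution $U$ of the autonomous equation with $U(\cdot,0)\ge\psi$. By the strong maximum principle, $U(\cdot,1)>\psi$ on $\bar B$. Thus $u(t')\ge\psi$ for some $t'\ge t_1$.

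Extended by zero, $\psi$ is a subsolution for $f_1$ on $\RR^N$. The solution starting from it at time $t'$ stays below $u$ and increases, locally uniformly, to a positive steady state $Y$. The set of $\xi$ with $Y\ge\psi(\cdot-\xi)$ is nonempty and closed, and it is open by the strong maximum principle. Therefore $Y\ge a$. So every limit of time translates of $u$ is a bounded entire solution of the autonomous equation lying above $a$. By comparison with $y'=f(y)$, there is a first zero $\gamma$ of $f$ in $[a,\infty)$, and all these limits lie above $\gamma$.
\end{proof}

Assume from now on that \eqref{inv} fails for every zero $\gamma>\theta$. Then, for large $t$,
\begin{equation}\label{low}
J(\varphi)\ge-\bar\eps(t)m(t)\quad\mbox{for all }\varphi\in H^1\mbox{ with }0\le\varphi\le u(t).
\end{equation}

\begin{lemma}\label{count}
For almost every large $t$,
$$|\{u(t)>\delta\}|\le C\bigl(E(t)+\bar\eps(t)m(t)+\|u_t(t)\|_{L^2}^2\bigr).$$
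\end{lemma}

\begin{proof}
We consider only times at which the equation holds in $L^2$. We claim that there are $R,\sigma>0$ such that, if $t$ is large and $u(x,t)>\delta$, one of the following holds:
\begin{enumerate}
\item[(1)] $\int_{B_R(x)}u_t^2\ge\sigma$;
\item[(2)] $J((1-\chi)u(t))\le E(t)-\sigma$ for some $\chi\in C_c^\infty(B_R(x))$ with $0\le\chi\le1$.
\end{enumerate}
Otherwise both fail at points $(x_n,t_n)$ with $t_n\to\infty$, for $R=n$ and $\sigma=1/n$. A subsequence of $u(\cdot+x_n,t_n)$ converges in $C^1_{\rm loc}$ to a solution $U$ of $\Delta U+f(U)=0$ with $0<U\le M$ and $U(0)\ge\delta$. Writing $J_B$ for the energy in a ball $B$, we have
\begin{equation}\label{min}
J_B((1-\chi)U)\ge J_B(U)\quad\mbox{for all $B$ and all }\chi\in C_c^\infty(B),\ 0\le\chi\le1.
\end{equation}
Hence the form $Q(\varphi)=\int(|\nabla\varphi|^2-f'(U)\varphi^2)$ is nonnegative on nonnegative compactly supported $\varphi\in H^1$. Since $Q(|\varphi|)=Q(\varphi)$, it is nonnegative on all test functions.

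By Proposition \ref{stable}, some translates of $U$ converge to a constant $a\in(0,M]$. This constant is a zero of $f$ and inherits \eqref{min}. Taking $\chi=1$ on a large ball, with a transition layer of width one, we get $F(a)\ge0$. By (f3), $a>\theta$, and $F(s)>0$ for some $s<a$. So there is a compactly supported $\varphi$ with $0\le\varphi\le s$ and $J(\varphi)<0$. Translates of $\varphi$ lie below $u(t)$ at arbitrarily large times, and Lemma \ref{neg} gives \eqref{inv}. This contradiction proves the claim.

Take a maximal $2R$-separated subset of $\{u(t)>\delta\}$, and let $n$ be its cardinality. Then $|\{u(t)>\delta\}|\le n|B_{2R}|$, and the balls of radius $R$ around these points are disjoint. Make the modification (2) in every one of them where it is available, and apply \eqref{low} to the resulting function. This gives $n\sigma\le\|u_t\|_{L^2}^2+E+\bar\eps m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
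By \eqref{r2} and Lemma \ref{count}, for large $t$,
$$m'\le-\frac{\kappa_1}2m+C_1\bigl(E+\|u_t\|_{L^2}^2\bigr).$$
Let $G=m+2C_1E$. By \eqref{low} and \eqref{r3}, there is $t_0$ such that for $t\ge t_0$,
$$G\ge\frac m2,\qquad G'\le-\frac{\kappa_1}4m+C_1E=-\frac{\kappa_1}4G+C_2E,\qquad E'\le2L\eps G.$$
The function $P(t)=|E(t_0)|+G(t_0)+2L\int_{t_0}^t\eps G\,ds$ is nondecreasing and $E\le P$. Hence $G\le(1+4C_2/\kappa_1)P$, and so $P'\le C\eps P$. Since $\eps$ is integrable, $P$ and $m$ are bounded. Thus \eqref{loc} holds, and the Main Theorem applies.
\end{proof}

\section{Appendix: Some technical results}

We keep the normalization of $f$ made at the beginning of Section 2.

\begin{proposition}\label{red}
Assume (f1) and (h1), and let $\delta<\delta'$ be admissible. Let $u$ be a solution of \eqref{eq} such that $\{u(t)>\delta\}$ has finite measure for arbitrarily large $t$. Then there is a bounded nonnegative solution $v$ of an equation $v_t=\Delta v+f(v)+g$, defined for large $t$, such that $\|u(t)-v(t)\|_\infty\to0$ and \eqref{r1}--\eqref{r3} hold with $(v,g,\delta')$ in place of $(u,h,\delta)$.
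\end{proposition}

\begin{proof}
\emph{Step 1: passing to the supremum norm.} For $k\ge1$, let $p_k\ge0$ solve the autonomous equation for $t\ge k$ with $p_k(k)=u(k)$. The numbers $a_k=\int_k^{k+3}\|h\|_{\ul}\,dt$ are summable. The heat semigroup does not increase the norm $\|\cdot\|_{\ul}$, so
$$\|u(t)-p_k(t)\|_{\ul}\le e^{3L}a_k\quad\mbox{for }k\le t\le k+3.$$
Moreover, $\|e^{t\Delta}y\|_\infty\le C\|y\|_{\ul}$ for $t\ge1$. Hence, for $k+2\le t\le k+3$,
$$|p_{k+1}(t)-p_k(t)|\le e^{2L}e^{(t-k-1)\Delta}|u(k+1)-p_k(k+1)|\le Ca_k.$$
On this interval define $\tilde u=(k+3-t)p_k+(t-k-2)p_{k+1}$. The function $\tilde u$ is continuous, bounded and nonnegative for $t\ge3$. It solves \eqref{eq} with a term $\tilde h$ satisfying $|\tilde h|\le Ca_k$ on $[k+2,k+3]$. Thus $\|\tilde h(t)\|_\infty$ is integrable and tends to $0$. Finally, $u-\tilde u$ tends to $0$ in $\|\cdot\|_{\ul}$ and is uniformly Lipschitz in $x$, so it tends to $0$ uniformly.

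\emph{Step 2: subtracting a background.} Choose $\kappa_1>0$ with $f(s)/s\le-2\kappa_1$ for $0<|s|\le\delta'$. Choose $t_1$ such that $\{\tilde u(t_1)>\delta'\}$ has finite measure and $\|\tilde h(t)\|_\infty\le2\kappa_1\delta'$ for $t\ge t_1$. Let
$$z_t=\Delta z+f(z)+\tilde h,\qquad z(t_1)=\min\{\tilde u(t_1),\delta'\}.$$
By comparison, $z\le\tilde u$ and $|z|\le\zeta(t)$, where $\zeta'=-2\kappa_1\zeta+\|\tilde h\|_\infty$ and $\zeta(t_1)=\delta'$. The function $\zeta$ is positive and integrable, and tends to $0$.

Put $v=\tilde u-z\ge0$. Then $g=f(v+z)-f(z)-f(v)$ satisfies $|g|\le2L\min\{v,|z|\}$. This is \eqref{r1} with $\eps=2L\zeta$. We also have
$$v_t=\Delta v+cv,\qquad c=\int_0^1f'(z+sv)\,ds,\qquad v(t_1)\in L^1\cap L^\infty.$$
Hence $v(t)\in L^1$ and $m'=\int cv\,dx$. Since $f'$ is uniformly continuous and $z\to0$, for large $t$ we have $c\le-\kappa_1$ wherever $v\le\delta'$. This gives \eqref{r2}. By $L^2$ regularity, $v_t$ and $D^2v$ belong to $L^2_{\rm loc}((t_1,\infty);L^2)$. So $E$ is locally absolutely continuous and
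$$E'=-\int(v_t-g)v_t\,dx\le-\tfrac12\|v_t\|_{L^2}^2+\tfrac12\|g\|_{L^2}^2.$$
As $g^2\le2L\eps v$, \eqref{r3} follows.
\end{proof}

The next proposition is standard; for part (i), compare \cite{bjp}.

\begin{proposition}\label{spec}
Let $w$ be a ground state centered at $0$. Let $\cL=\Delta+f'(w)$ act in $C_0(\RR^N)$, and let $[\phi]=\dist(\phi,\ker\cL)$.
\begin{enumerate}
\item[(i)] $\ker\cL$ is spanned by $\partial_1w,\dots,\partial_Nw$ and at most one radial function.
\item[(ii)] There is $\tau>0$ such that $[e^{\tau\cL}\phi]\le\frac18\bigl([\phi]+[e^{2\tau\cL}\phi]\bigr)$ for all $\phi\in C_0(\RR^N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $\cL$ is a bounded, relatively compact perturbation of $\Delta-\mu^2$. So it generates an analytic semigroup, and its spectrum in $\{\operatorname{Re}z\ge-\mu^2/2\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. By the maximum principle, the corresponding generalized eigenfunctions decay exponentially. They therefore lie in $H^2$, where $\cL$ is symmetric, so these eigenvalues are real and semisimple.

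Let $P_+$ and $P_-$ be the spectral projections for $\operatorname{Re}z>0$ and $\operatorname{Re}z<0$. Then $[\phi]$ is equivalent to $\|P_+\phi\|_\infty+\|P_-\phi\|_\infty$, and for some $c>0$,
$$\|P_-e^{\tau\cL}\phi\|_\infty\le Ce^{-c\tau}\|P_-\phi\|_\infty,\qquad\|P_+e^{\tau\cL}\phi\|_\infty\le Ce^{-c\tau}\|P_+e^{2\tau\cL}\phi\|_\infty.$$
This proves (ii).

Let $\phi\in\ker\cL$. Since $w''(0)\ne0$, we can subtract a combination of the $\partial_iw$ so that $\nabla\phi(0)=0$. For a unit vector $e$, the function $-\partial_ew$ is a positive Dirichlet eigenfunction of $\cL$ in $\{x\cdot e>0\}$. Hence $0$ is the principal eigenvalue there, and it is simple. The odd part of $\phi$ with respect to $e^\perp$ is therefore a multiple of $\partial_ew$. Its gradient vanishes at $0$, so it is zero. As $e$ is arbitrary, $\phi$ is radial, and it is determined by $\phi(0)$.
\end{proof}

\begin{proposition}\label{stable}
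Let $U$ be a bounded positive solution of $\Delta U+f(U)=0$ in $\RR^N$ with $U(0)>\delta_0$. Suppose that $\int(|\nabla\varphi|^2-f'(U)\varphi^2)\ge0$ for all $\varphi\in C_c^\infty(\RR^N)$. Then a sequence of translates of $U$ converges in $C^1_{\rm loc}$ to a positive constant.
\end{proposition}

\begin{proof}
Nonnegativity of the form implies that $\Delta\psi+f'(U)\psi=0$ has a positive solution on $\RR^N$ \cite{fcs}. We use the test function argument of \cite{bcn}. The quotients $\sigma_i=\partial_iU/\psi$ satisfy $\operatorname{div}(\psi^2\nabla\sigma_i)=0$. Set $\mathcal A=\psi^2\sum_i|\nabla\sigma_i|^2$. Testing with $\sigma_i\eta^2$ gives
$$\int\mathcal A\eta^2\le4\int|\nabla U|^2|\nabla\eta|^2$$
for compactly supported Lipschitz $\eta$. By approximation, this also holds for $\eta=e^{-\nu|x|}$. Let $0<2\nu^2\le\kappa$ and $S=\{U>\delta_0\}$. Testing the equation for $U$ with $U\eta^2$, we get
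$$\tfrac12\int|\nabla U|^2\eta^2\le\int\bigl(f(U)U+2\nu^2U^2\bigr)\eta^2\le C\int_S\eta^2.$$
Consequently, for each $n$,
$$\int_S\eta^2(x)\Bigl(\int_{B_n(x)}\mathcal A\Bigr)dx\le|B_n|e^{2\nu n}\int\mathcal A\eta^2\le C|B_n|e^{2\nu n}\nu^2\int_S\eta^2.$$
Taking $\nu$ small, we find $x_n\in S$ with $\int_{B_n(x_n)}\mathcal A\le1/n$.

By elliptic estimates and Harnack's inequality, along a subsequence, $U(\cdot+x_n)\to\tilde U$ in $C^2_{\rm loc}$ and $\psi(\cdot+x_n)/\psi(x_n)\to\tilde\psi>0$ in $C^1_{\rm loc}$. Since $\mathcal A$ does not change when $\psi$ is multiplied by a constant, $\nabla\tilde U=\tilde\psi\,b$ for a constant vector $b$. Thus $\tilde U$ is either constant or an increasing function of $b\cdot x$. In both cases $\tilde U(\cdot+kb)\to\sup\tilde U\ge\delta_0$ as $k\to\infty$, and a diagonal sequence completes the proof.
\end{proof}

\end{document}
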